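\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}

\title{A short proof of the star coloring bounds for sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newenvironment{proof}{\par\noindent\textbf{Proof.} }{\hfill$\Box$\par\medskip}
\newcommand{\Mad}{\mathrm{Mad}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\maketitle

\begin{abstract}
A \emph{star coloring} of a graph is a proper vertex coloring in which no path
on four vertices is 2-colored. Bu, Cranston, Montassier, Raspaud, and Wang
showed that 4, 5, and 6 colors suffice when the maximum average degree
$\Mad(G)$ is below $\frac{26}{11}$, $\frac{18}{7}$, and $\frac83$,
respectively, assuming girth at least 6 in the last two cases. We give short,
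self-contained proofs of two statements that together imply all three bounds:
\begin{enumerate}
\item Every graph $G$ with $\Mad(G)<\frac{12}{5}$ has a star 4-coloring.
\item Every graph $G$ with $\Mad(G)<\frac{8}{3}$ has a star 5-coloring.
\end{enumerate}
The first proof is a potential argument with a single discharging rule. The
second uses only Hall's theorem and greedy coloring, and it also works for lists.
\end{abstract}

\section{Introduction}

All graphs here are finite and simple. A proper vertex coloring is a
\emph{star coloring} if no path on four vertices receives only two colors;
equivalently, any two color classes together induce a forest of stars. The
notion goes back to Gr\"unbaum \cite{Gru73}. We write $\chi_s(G)$ for the least
number of colors in a star coloring of $G$, and $g(G)$ for the girth of $G$. The
\emph{maximum average degree} $\Mad(G)$ is the largest value of
$2|E(H)|/|V(H)|$ over the nonempty subgraphs $H$ of $G$.

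Following work of Albertson \emph{et al.} \cite{AC+04} and Timmons
\cite{Tim08} on planar graphs of large girth, Bu \emph{et al.} proved the
following theorem.

\begin{theorem}[\cite{BC+09}]\label{old}
For every graph $G$:
\begin{enumerate}
\item[$(i)$] $\Mad(G)<\frac{26}{11}$ implies $\chi_s(G)\le4$;
\item[$(ii)$] $\Mad(G)<\frac{18}{7}$ and $g(G)\ge6$ imply $\chi_s(G)\le5$;
\item[$(iii)$] $\Mad(G)<\frac{8}{3}$ and $g(G)\ge6$ imply $\chi_s(G)\le6$.
\end{enumerate}
\end{theorem}

Their proof consists of three discharging arguments, with eleven rules in all.
The first uses five reducibility claims, one of them about cycles of unbounded
length, and a global bank of charge. The other two use 14 and 8 configurations.
Our aim is a simpler proof, and we obtain it by proving the next statement.

\begin{theorem}\label{main}
For every graph $G$:
\begin{enumerate}
\item[$(i)$] $\Mad(G)<\frac{12}{5}$ implies $\chi_s(G)\le4$;
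\item[$(ii)$] $\Mad(G)<\frac{8}{3}$ implies $\chi_s(G)\le5$.
\end{enumerate}
\end{theorem}

Since $\frac{26}{11}<\frac{12}{5}$ and $\frac{18}{7}<\frac83$,
Theorem~\ref{main} contains all of Theorem~\ref{old}, without the girth
hypotheses. By Euler's formula, a planar graph of girth at least $g$ has maximum
average degree below $2g/(g-2)$, which gives the usual consequence.

\begin{corollary}
A planar graph has a star 4-coloring if its girth is at least 12, and a star
5-coloring if its girth is at least 8.
\end{corollary}

\begin{remark}
What is new in Theorem~\ref{main} is the proof; the bounds are known. Brandt
\emph{et al.} \cite{BF+16} showed that 4 colors suffice when $\Mad(G)<\frac52$,
by a longer potential argument with two kinds of precolored vertices. K\"undgen
and Timmons \cite{KT10} proved Theorem~\ref{old}~$(iii)$ without the girth
hypothesis. Choi and Park \cite{CP19} showed that 5 colors suffice when
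$\Mad(G)\le\frac83$, using 15 reducible configurations. A short proof for 4
colors under the hypothesis $\Mad(G)<\frac73$, which does not reach
Theorem~\ref{old}~$(i)$, appears in \cite{CW13}. We use none of these results.
\end{remark}

For 4 colors we follow \cite{AC+04} and \cite{BC+09} in splitting the vertices
into a forest and a set whose members are pairwise at distance at least 3. We
find this partition by the potential method of Kostochka and Yancey
\cite{KY14}. Its use for this problem, including the contraction of a set of
small potential, is due to Brandt \emph{et al.} \cite{BF+16}, and
Section~\ref{sec4} is a simplification of their approach. A reduction similar
to our Claim~3 also appears in \cite{CP19}. Our point is that at the threshold
$\frac{12}{5}$ one kind of marked vertex serves both for the contraction and for
the reduction, and then only one local configuration has to be excluded.

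For 5 colors we do not use a partition. We divide three units of weight between
the two ends of each edge, and orient the edge away from its heavier end. Such
orientations, and the shifting of weight around their directed cycles, were
used for another purpose by Nadara and Smulewicz \cite{NS19}. Deriving a star
coloring from an orientation is an idea from \cite{AC+04} and \cite{NOM03}, also
used in \cite{KT10}. We connect the two by observing that the weight held by a
vertex bounds the number of colors it must avoid.

\paragraph{}
Sections~\ref{sec4} and~\ref{sec5} contain the proofs of parts $(i)$ and $(ii)$
of Theorem~\ref{main}, and are independent of each other. The only outside
result they need is Hall's theorem. Section~\ref{secConc} closes with a
question.

\paragraph{Some notation:}
For a vertex $v$, we write $d(v)$, $N(v)$, and $N[v]=N(v)\cup\{v\}$ for its
degree, neighborhood, and closed neighborhood. A \emph{$k$-vertex} has degree
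$k$. For a vertex set $X$, the induced subgraph is $G[X]$ and its number of
edges is $e(X)$. We abbreviate $X\cup\{v\}$ to $X+v$ and $X\setminus\{v\}$ to
$X-v$. In an orientation, $u\to v$ means that the edge $uv$ is directed from $u$
to $v$, and $N^+(u)=\{v: u\to v\}$.

\section{Graphs with $\Mad(G)<\frac{12}{5}$}\label{sec4}

In this section some vertices of $G$ may be \emph{marked}, and subgraphs inherit
the marks. The \emph{potential} of a vertex set $X$ is
\[
\rho(X)=6\,|\{v\in X: v \text{ unmarked}\}|+3\,|\{v\in X: v \text{ marked}\}|-5\,e(X).
\]
A vertex set $I$ is \emph{good} in $G$ if
\begin{enumerate}
\item[P1.] $G-I$ has no cycle, and
\item[P2.] for every vertex $v$, the set $N[v]$ contains at most one vertex of
$I$, and contains none if $v$ is marked.
\end{enumerate}

\begin{lemma}\label{good}
If $\rho(X)>0$ for every nonempty $X\subseteq V(G)$, then $G$ has a good set.
\end{lemma}

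\begin{proof}
Take a counterexample $G$ whose number $n$ of vertices is minimum, and write
$V=V(G)$. Then $G$ is connected and contains a cycle. It has no unmarked
1-vertex $v$, since a good set of $G-v$ would be good in $G$.

\medskip\noindent
\textbf{Claim 1:} Let $|X|\ge2$ and $\rho(X)\le3$, and let $J$ be good in
$G[X]$. Then some set $Y\subseteq V\setminus X$ with $\rho(Y)\le3$ contains a
neighbor of a vertex of $J$.

\smallskip
Suppose that there is no such $Y$. Each vertex $v\notin X$ has at most one
neighbor in $X$, since otherwise $\rho(X+v)\le3+6-10<0$. Let $U$ be the set of
vertices outside $X$ that have a neighbor in $J$. They are all unmarked, because
a single marked vertex has potential 3. Form $G'$ from $G-X$ by adding a new
vertex $z$, adjacent to the vertices that have a neighbor in $X\setminus J$, and
then marking all of $U+z$. Let $\rho'$ be the potential in $G'$.

Consider $Y\subseteq V\setminus X$, and put $j=|Y\cap U|$. The $j$ new marks in
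$Y$ cost $3j$, while the $j$ edges between $Y$ and $J$ have disappeared. Hence
\[
\rho'(Y+z)=\rho(X\cup Y)-\rho(X)+3-3j+5j\ \ge\ 1+2j .
\]
If $Y$ is nonempty, then $\rho'(Y)=\rho(Y)-3j$ is also positive. This is clear
for $j=0$. For $j=1$, our supposition gives $\rho(Y)\ge4$. For $j\ge2$, we have
$\rho'(Y)\ge\rho'(Y+z)-3\ge2$. As $G'$ has fewer than $n$ vertices, it has a
good set $I'$. Because of the new marks, $I'$ contains neither $z$ nor any
vertex with a neighbor in $X$.

We check that $I=I'\cup J$ is good in $G$. Property P2 holds at the vertices of
$X$ because $J$ is good, and at the vertices outside $X\cup U$ because $I'$ is
good. A vertex of $U$ is unmarked in $G$, and its closed neighborhood contains
one vertex of $J$ and none of $I'$. For P1, a cycle $C$ of $G-I$ would have
vertices both inside and outside $X$. A component of $C-X$ is then a path whose
ends have neighbors in $X\setminus J$. Its ends are distinct, as no vertex
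outside $X$ has two neighbors in $X$. With $z$, this path forms a cycle of
$G'-I'$, which is impossible. So $I$ is good, a contradiction.

\medskip\noindent
\textbf{Claim 2:} If $2\le|X|\le n-2$, then $\rho(X)\ge4$.

\smallskip
Every vertex $v$ has $\rho(\{v\})\ge3$. Since unmarked vertices have degree at
least 2, also $\rho(V-v)=\rho(V)+5d(v)-\rho(\{v\})\ge3$. So if the claim fails,
it fails for a set $X$ of minimum potential among all nonempty proper subsets of
$V$. The graph $G[X]$ has a good set, so Claim~1 gives a set
$Y\subseteq V\setminus X$ with $\rho(Y)\le3$ that is joined to $X$ by $k\ge1$
edges. Now
\[
1\le\rho(X\cup Y)\le\rho(X)+3-5k .
\]
This forces $k=1$, $\rho(X)=3$, and $\rho(X\cup Y)=1$. By the choice of $X$, we
get $X\cup Y=V$. Thus exactly one edge $uv$ leaves $X$, say with $u\in X$, and
every nonempty subset of $X$ has potential at least 3.

In $G[X+v]$, mark $v$ if it is not already marked. Adding $v$ to a subset of $X$
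lowers its potential by at most 2, so all nonempty sets still have positive
potential. This graph has fewer than $n$ vertices, so it has a good set $J$,
and $u,v\notin J$. Then $J$ is good in $G[X]$ and has no neighbor outside $X$,
contrary to Claim~1.

\medskip
Call a vertex \emph{light} if it is an unmarked 2-vertex or a marked 1-vertex.

\medskip\noindent
\textbf{Claim 3:} No two light vertices are adjacent.

\smallskip
Let $x$ and $y$ be adjacent light vertices. If one of them is a 1-vertex, then a
good set of $G-\{x,y\}$ is good in $G$. So both are unmarked 2-vertices. Let $u$
and $v$ be the other neighbors of $x$ and $y$, respectively; possibly $u=v$.

Suppose that $u$ and $v$ are both marked, and let $X=\{u,x,y,v\}$. If $u=v$,
then $\rho(X)=0$, which is excluded. Otherwise $\rho(X)=18-5e(X)>0$, so $X$
induces a path and $\rho(X)=3$. This contradicts Claim~1 with $J=\emptyset$.

By symmetry we may therefore assume that $u$ is unmarked. Mark $u$ in
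$G-\{x,y\}$. By Claim~2, all nonempty sets keep positive potential, so there is
a good set $I$, and it avoids $N[u]$. Every cycle of $G$ through $x$ or $y$
contains both $x$ and $v$. If $v\in I$, then $I$ is good in $G$. If $v\notin I$,
then $I+x$ is good in $G$, because $u$, $x$, and $y$ are unmarked in $G$ and
their closed neighborhoods avoid $I$. Both cases are contradictions.

\medskip
We finish by discharging. Give each vertex $v$ the charge
$\omega(v)=5d(v)-2\rho(\{v\})$. The total charge is $-2\rho(V)$, which is
negative. There is one rule:
\begin{enumerate}
\item[(R)] Each light vertex takes 1 from each of its neighbors.
\end{enumerate}
A light vertex $v$ starts with charge $-d(v)$ and, by Claim~3, ends with 0. Any
other unmarked vertex has $d(v)\ge3$ and ends with at least $4d(v)-12\ge0$. Any
other marked vertex has $d(v)\ge2$ and ends with at least $4d(v)-6>0$. So the
total charge is nonnegative, a contradiction.
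\end{proof}

\noindent\textbf{Proof of Theorem \ref{main} $(i)$.}
Mark no vertex. The hypothesis $\Mad(G)<\frac{12}{5}$ says that
$6|X|-5e(X)>0$ for every nonempty $X$, so Lemma~\ref{good} provides a good set
$I$. As in \cite{AC+04}, root each tree of $G-I$, color its vertices by their
depth modulo 3, and give $I$ a fourth color. By P2, no two vertices of $I$ are
adjacent or have a common neighbor. So the coloring is proper, and a 2-colored
path $v_1v_2v_3v_4$ would lie in $G-I$. By symmetry, let $v_3$ be the parent of
$v_2$. Then $v_1$ is a child of $v_2$, so $v_1$, $v_2$, $v_3$ have three
different colors, a contradiction. \hfill$\Box$

\section{Graphs with $\Mad(G)<\frac{8}{3}$}\label{sec5}

A \emph{weighting} of $G$ assigns to each edge $uv$ two nonnegative integers
$s(u,v)$ and $s(v,u)$, the \emph{shares} of $u$ and of $v$, such that
\[
s(u,v)+s(v,u)=3 \quad\text{for each edge } uv, \qquad
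\sum_{w\in N(v)}s(v,w)\le4 \quad\text{for each vertex } v .
\]
A weighting orients every edge: we set $u\to v$ when $s(u,v)\ge2$. We first find
a suitable weighting, and then use it to color $G$ greedily.

\begin{lemma}\label{weight}
If $\Mad(G)\le\frac83$, then $G$ has a weighting in which $s(u,v)=2$ for every
arc $u\to v$ that lies on a directed cycle.
\end{lemma}

\begin{proof}
Hall's theorem \cite{Hal35} says that a bipartite graph has a matching covering
one side if every subset $S$ of that side has at least $|S|$ neighbors. Take
three copies of each edge of $G$ and four copies of each vertex, and join each
copy of an edge to all copies of its two ends. Any $m$ edges of $G$ have at
least $3m/4$ ends in all, so some matching covers all the edge copies. Letting
$s(u,v)$ count the copies of $uv$ matched to copies of $u$ gives a weighting.

Choose a weighting with as few zero shares as possible, and let $C$ be a
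directed cycle. On each arc $u\to v$ of $C$, move one unit from $s(u,v)$ to
$s(v,u)$. The sum at each vertex is unchanged, and now no share on $C$ is zero.
By our choice, no share on $C$ was zero before, so each arc $u\to v$ of $C$ had
$s(u,v)=2$.
\end{proof}

Fix such a weighting. For each vertex $v$, let
\[
R(v)=\Big(N^+(v)\cup\bigcup_{w\in N(v)}N^+(w)\Big)\setminus\{v\}.
\]
Let $H$ be the graph on $V(G)$ in which $u$ and $v$ are adjacent when
$u\in R(v)$ or $v\in R(u)$. Thus distinct vertices are adjacent in $H$ exactly
when a directed path of length 1 or 2 leads from one to the other, or they have
a common in-neighbor.

\begin{lemma}\label{degenerate}
If $\Mad(G)<\frac83$, then every nonempty set $A\subseteq V(G)$ contains a
vertex with at most four $H$-neighbors in $A$.
\end{lemma}

\begin{proof}
We first show that $|R(v)|\le4$ for every vertex $v$. Let $w\in N(v)$ and
$t=s(v,w)$. The shares of $w$ on its edges other than $wv$ sum to at most
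$4-(3-t)=t+1$, and each outgoing arc uses at least 2. So for $t=0,1,2,3$, the
vertex $w$ has at most $0,1,1,2$ out-neighbors other than $v$, respectively.
Also, $w\in N^+(v)$ exactly when $t\ge2$. Hence $w$ accounts for at most $t$
elements of $R(v)$, and
\[
|R(v)|\le\sum_{w\in N(v)}s(v,w)\le4 .
\]

Let $Z$ be the set of vertices that lie on directed cycles. By
Lemma~\ref{weight}, a vertex on a directed cycle has shares 2 and 1 on the two
cycle edges at it, which leaves at most 1 for all its other edges together. In
particular, it has exactly one out-neighbor. Therefore the directed cycles are
disjoint, and no arc leaves any of them.

\begin{enumerate}
\item[] \emph{Case $A\not\subseteq Z$.}
The orientation of $G-Z$ is acyclic and no arc leaves $Z$. So we can choose
$v\in A\setminus Z$ that cannot be reached by a directed path from any other
vertex of $A$. If $u\in A$ and $v\in R(u)$, then $u$ and $v$ must have a common
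in-neighbor, so $u\in R(v)$. Thus all $H$-neighbors of $v$ in $A$ belong to
$R(v)$, and there are at most four of them.

\item[] \emph{Case $A\subseteq Z$.}
Call distinct vertices $u,v\in Z$ \emph{partners} if $u\leftarrow w\to v$ for
some $w$. Such a $w$ has shares 2 and 2 on these arcs. So it has no third
out-neighbor, it lies outside $Z$, and $s(u,w)=s(v,w)=1$. It follows that each
$v\in Z$ has at most one partner. Every other $H$-neighbor of $v$ in $Z$ is
within two steps of $v$ along its directed cycle, and there are at most four of
those.

Suppose that every vertex of $A$ has at least five $H$-neighbors in $A$. Then
each vertex of $A$ has a partner in $A$, and its successor on its directed cycle
is also in $A$. Add to $A$ the middle vertex $w$ of each of the $|A|/2$ pairs of
partners. The resulting $3|A|/2$ vertices span $|A|$ edges of directed cycles
and $|A|$ further edges at the middle vertices. Hence $\Mad(G)\ge\frac83$, a
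contradiction.
\end{enumerate}
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main} $(ii)$.}
By Lemma~\ref{degenerate}, the vertices can be ordered so that each has at most
four earlier $H$-neighbors. Coloring greedily in this order gives a proper
5-coloring of $H$, and hence of its subgraph $G$. Let $v_1v_2v_3v_4$ be a path
in $G$, where by symmetry $v_2\to v_3$. Then $v_3\in R(v_1)$, so $v_1$, $v_2$,
$v_3$ are pairwise adjacent in $H$ and have three different colors. The coloring
is therefore a star coloring of $G$. \hfill$\Box$

\begin{remark}
The greedy step works equally well when each vertex has its own list of five
colors. So every graph with $\Mad(G)<\frac83$ can be star colored from arbitrary
lists of size 5.
\end{remark}

\section{Conclusion}\label{secConc}

Theorem~\ref{old} has been reduced to Lemmas~\ref{good}, \ref{weight},
and~\ref{degenerate}. In the notation
$f(k)=\inf\{\Mad(G):\chi_s(G)>k\}$ of \cite{BC+09}, these give
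$f(4)\ge\frac{12}{5}$ and $f(5)\ge\frac83$. The second inequality matches the
one obtained from \cite{CP19}. The first exceeds the bound $\frac{26}{11}$ of
\cite{BC+09}, but not the bound $\frac52$ of \cite{BF+16}, which is sharp for
the partition used in Section~\ref{sec4}.

The hypothesis $\Mad(G)\le\frac52$ also has a description by weightings: each
edge carries four units and each vertex holds at most five. This suggests the
following question.

\begin{problem}
Can a weighting argument like that of Section~\ref{sec5} show that
$\chi_s(G)\le4$ whenever $\Mad(G)<\frac52$?
\end{problem}

\end{document}
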